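# The stationary distributions of interference queueing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all stationary distributions of the finite-range interference queueing network on $\mathbb Z^d$, at every arrival rate. At and above the critical rate there are none, which proves a conjecture of Sankararaman, Baccelli and Foss. Below it, the extremal stationary distributions are in bijection with the nonnegative solutions of a linear convolution equation, and hence with the finite measures on a $(d-1)$-sphere. Exactly one stationary distribution is translation invariant, and it mixes exponentially fast in space and time. For infinite-range interference satisfying a mild decay condition, we give a necessary and sufficient condition for uniqueness.

## 1. Introduction

### The model

Fix $\lambda>0$ and a sequence $a_j\ge0$, $j\in\mathbb Z^d$, with $a_0=1$, $a_j=a_{-j}$ and $A=\sum_ja_j<\infty$. As in [6], assume that its support generates $\mathbb Z^d$. Write $a_{ij}=a_{i-j}$ and $(af)_i=\sum_ja_{ij}f_j$. Let $|\cdot|$ be the sup norm and $B_n=\{i:|i|\le n\}$. The sequence has *finite range* $L$ if $a_j=0$ for $|j|>L$.

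The network is the Markov process $X(t)$ on $\mathbb N_0^{\mathbb Z^d}$ in which queue $i$ gains a customer at rate $\lambda$ and loses one at rate
$$R_i(x)=\frac{x_i}{I_i(x)},\qquad I_i(x)=(ax)_i,\qquad 0/0=0 .$$
Let $P_t$ be its semigroup and $\rho=\lambda A$ the load. Convergence of laws means convergence of all finite-dimensional marginals.

### Previous results

Sankararaman, Baccelli and Foss [6] introduced the model, with finite range, to describe large wireless networks. For $\rho<1$ they constructed the minimal stationary law $\mu_0=\lim_t\delta_0P_t$ and showed that its mean is $\lambda/(1-\rho)$.

Their work, together with the second moment bound of Shneer and Stolyar [7], shows that $\mu_0$ attracts bounded initial states. It also shows that $\mu_0$ is unique among stationary laws that are translation invariant and have finite second moments. Some unbounded initial states lead to divergence [6]. Banerjee and Sankararaman [2], who allow infinite range, proved that $\mu_0$ has exponential tails and is spatially mixing, without a rate.

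Instability for $\rho>1$ was proved in [6] for $d=1$ and monotone $a$. Finite networks are treated in [5].

To my knowledge, the following four problems from [6, §1.1] have remained open.

1. Is the network unstable whenever $\rho>1$, as conjectured?
2. Are there stationary laws other than $\mu_0$, and do any initial states converge to them?
3. Is there a translation-invariant stationary law with infinite first or second moment?
4. How fast do correlations decay under $\mu_0$?

### New results

Theorems 1–4 answer these problems in order. Constants $c,C>0$ may change from line to line, and depend only on $d,a,\lambda$ unless indicated.

**Theorem 1 (sharp threshold).** *If $\rho\ge1$, then from every initial state each $X_i(t)$ tends to infinity in probability. Hence a stationary law exists if and only if $\rho<1$.*

For $\rho<1$ define
$$Kf=\lambda\,af,\qquad G=\sum_{n\ge0}K^n,\qquad \mathcal H=\{h:\mathbb Z^d\to[0,\infty):Kh=h\}.$$
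The Choquet–Deny theorem [3] states that the elements of $\mathcal H$ are exactly the functions
$$h_i=\int_\Theta e^{\theta\cdot i}\,\sigma(d\theta),\qquad \Theta=\Big\{\theta\in\mathbb R^d:\lambda\sum_ja_je^{\theta\cdot j}=1\Big\},\tag{1}$$
where $\sigma$ is a finite measure, uniquely determined by $h$. For finite range, $\lambda\sum_j a_je^{\theta\cdot j}$ increases strictly from $\rho$ to $\infty$ along every ray, so $\Theta$ is homeomorphic to $S^{d-1}$.

A *potential* is an everywhere finite function $Gf$ with $f\ge0$. Put
$$\Omega_h=\{x\in\mathbb N_0^{\mathbb Z^d}:\ |x-h|\le p\text{ for some potential }p\}.$$
This set contains $\lfloor h\rfloor$. For finite range, $\Omega_0$ contains every configuration of subexponential growth.

**Theorem 2 (classification).** *Let $a$ have finite range and let $\rho<1$.*

*(a) For each $h\in\mathcal H$ there is a stationary law $\mu_h$ such that $\delta_yP_t\to\mu_h$ for every $y\in\Omega_h$.*

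*(b) Under $\mu_h$ we have $K^nx\to h$ almost surely. Moreover, for all $i$ and $q\ge1$,*
$$\|x_i-h_i\|_q\le C\sqrt{q(q+h_i)},\qquad |\mathbb Ex_i-h_i|\le C.\tag{2}$$

*(c) Every stationary law equals $\int\mu_h\,m(dh)$ for a unique probability measure $m$ on $\mathcal H$. The extremal stationary laws are exactly the $\mu_h$.*

Part (c) assumes no moment, growth or symmetry condition. For example, let $d=1$ and $R_i=x_i/(x_{i-1}+x_i+x_{i+1})$. The extremal laws then form a two-parameter family, with means $c_1e^{\theta i}+c_2e^{-\theta i}+O(1)$, where $c_1,c_2\ge0$ and $\lambda(1+2\cosh\theta)=1$.

**Theorem 3 (uniqueness).** *Let $\rho<1$, and suppose that*
$$\sum_ja_j^{1-\eta}<\infty\quad\text{for some }\eta\in(0,1).\tag{3}$$

*(a) The only translation-invariant stationary law is $\mu_0$.*

*(b) The law $\mu_0$ is the only stationary law if and only if $\Theta=\emptyset$.*

Uniqueness therefore fails at every $\rho<1$ for finite range. It holds at every $\rho<1$ for power-law path loss $a_j\asymp(1+|j|)^{-s}$ with $s>d$.

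**Theorem 4 (exponential mixing).** *Let $a$ have finite range and let $\rho<1$. Write $\mu|_F$ for the marginal of $\mu$ on a finite set $F$.*

*(a) If $F,F'$ are at distance $n\ge1$, then*
$$\big\|\mu_0|_{F\cup F'}-\mu_0|_F\otimes\mu_0|_{F'}\big\|_{TV}\le C(|F|+|F'|)e^{-cn}.$$
*Also, $|\operatorname{Cov}_{\mu_0}(x_0,x_k)|\le Ce^{-c|k|}$.*

*(b) For every bounded $y$, we have $\|(\delta_yP_t)|_F-\mu_0|_F\|_{TV}\le C_y|F|e^{-ct}$.*

For infinite range and $h\ne0$, we construct a stationary law on $\Omega_h$ but do not prove that it is the only one there.

### Method and credit

The main object is the linear defect $w=Kx-x$. Its $i$th coordinate has the sign of the drift of queue $i$. We show that stationarity alone forces $G|w|<\infty$, so the Riesz decomposition places $x$ in some $\Omega_h$ (Section 6). Within $\Omega_h$, we trap the process between two ordered stationary laws (Section 4). A conservation law shows that these two laws coincide (Section 5).

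Quadratic rate conservation and the use of floors come from [6]. Inequality (7) is a pointwise form of the convexity estimates in [2, 7]. Theorem 2 parallels the Liggett–Spitzer classification for symmetric exclusion [4, Ch. VIII], although we use no duality. The final step of Theorem 4(b) is in the spirit of Aizenman and Holley [1].

## 2. Preliminaries

We also use *constrained* dynamics, with a floor $\ell^-$ and a ceiling $\ell^+\ge\ell^-$. The ceiling may take the value $\infty$. Departures at $i$ are suppressed when $x_i=\ell_i^-$, and arrivals are suppressed when $x_i=\ell_i^+$. The generator is always denoted by $\mathcal L$. Without qualification, "stationary" refers to the unconstrained dynamics.

All processes are driven by the same Poisson arrivals and the same rate-one departure marks. Each mark at $i$ carries a uniform label in $[0,1]$, and is accepted if the label is at most $R_i$.

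For two processes $X,Y$ with the same constraints, the rate at which exactly one of them jumps at $i$ is at most
$$(1+\lambda)(a|X-Y|)_i .$$
This is trivial if $X_i\neq Y_i$, and follows from $I_i\ge X_i$ and integrality otherwise. Each coordinate jumps at rate at most $1+\lambda$. Picard iteration and Gronwall's lemma therefore give existence and pathwise uniqueness from every initial state. We use three further standard facts.

**Monotonicity.** The process is increasing in the initial state, the floor, the ceiling and the arrival stream. To see this, apply Gronwall's lemma to $\sup_i\mathbb E(X_i-Y_i)_+$, using $R_i(Y)-R_i(X)\le(a(X-Y)_+)_i$ when $X_i=Y_i$. Inequalities between laws refer to stochastic order.

**Continuity.** Suppose that $\nu_n\to\nu$, that $\sup_n\|x_i\|_{L^2(\nu_n)}\le z_i$ with $az<\infty$, and that the constraints converge coordinatewise. Then the laws at time $t$ converge.

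Indeed, couple the initial states so that each coordinate converges in $L^1$. Then $d_i(t)=\limsup_n\mathbb E|X_i^n(t)-X_i(t)|$ is at most $2(1+\lambda)t$. By dominated convergence, $d(t)\le(1+\lambda)\int_0^tad(s)\,ds$. Hence $d=0$.

**Rate conservation.** Let $\pi$ be stationary for some constrained dynamics, with all $I_i$ finite a.s. Let $f$ be a locally Lipschitz function of finitely many $x_i$ and $I_i$. If the rate-weighted sum of the absolute jumps of $f$ is $\pi$-integrable, then $\mathbb E_\pi\mathcal Lf=0$.

The function $f$ itself need not be integrable. Indeed, $f(X(1))-f(X(0))$ is integrable with mean $\mathbb E_\pi\mathcal Lf$. An integrable difference of identically distributed variables has mean zero, by truncation and dominated convergence.

Throughout, we write $b_i=\lambda-R_i$, so that
$$w_i:=(Kx)_i-x_i=b_iI_i .\tag{4}$$

## 3. The threshold

At unconstrained sites,
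$$\mathcal Lx_i=b_i,\qquad \mathcal L(x_ix_j)=b_ix_j+b_jx_i+\mathbf 1_{i=j}(\lambda+R_i).\tag{5}$$
For a translation-invariant law with finite second moments, symmetry of $a$ gives
$$\sum_ja_j\mathbb E[b_jx_0]=\mathbb E[b_0I_0]=(\rho-1)\mathbb Ex_0.$$
So the process started from such a law satisfies
$$\frac d{dt}\mathbb E\big[X_0(I_0(X)+1)\big]=2\lambda-2(1-\rho)\,\mathbb EX_0.\tag{6}$$
Also, $(x_i-I_i/A)^2\ge0$ gives
$$R_ix_i\ge \frac{2x_i}{A}-\frac{I_i}{A^2}.\tag{7}$$

**Proof of Theorem 1.** By monotonicity we may take $\rho=1$ and $X(0)=0$. By (6), $\mathbb E[X_0(I_0+1)]=2\lambda t$. We have $X_0\le X_0^2\le X_0I_0$ and $\mathbb E[X_0I_0]\le A\,\mathbb EX_0^2$. Therefore
$$\frac{2\lambda t}{A+1}\le\mathbb EX_0(t)^2\le2\lambda t.$$

Multiplying (7) by $X_0$ gives $\mathbb E[R_0X_0^2]\ge\mathbb EX_0^2/A$, that is, $\mathbb E[b_0X_0^2]\le0$. Since $\mathcal Lx_0^3\le3b_0x_0^2+6x_0+1$, we get $\mathbb EX_0(t)^3\le Ct^{3/2}$ for $t\ge1$.

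Put $\varepsilon=\lambda/(A+1)$. By Hölder's inequality,
$$\varepsilon t\le\mathbb E[X_0^2;X_0^2>\varepsilon t]\le Ct\,\mathbb P(X_0^2>\varepsilon t)^{1/3}.$$
Thus $\mathbb P(X_0(t)>\sqrt{\varepsilon t})\ge c$ for all $t\ge1$.

Now start the system empty at time $-t$. As $t\to\infty$, the length of queue $0$ at time $s$ increases to a limit $Z(s)$, and $\mathbb P(Z(0)=\infty)\ge c$. Queue $0$ has finitely many arrivals and marks in any bounded interval, so the event $\{Z(s)=\infty\}$ does not depend on $s$. The driving noise is ergodic under time shifts, so this event has probability one. Hence $X_0(t)\to\infty$ in probability. ∎

From now on, $\rho<1$. In particular, $|b_i|\le1$.

## 4. Stationary laws near a harmonic profile

A potential $p$ satisfies $Kp\le p$ and $K^np\to0$. Hence $K^nx\to h$ for every $x\in\Omega_h$. Jensen's inequality gives
$$K(f^\beta)\le\rho^{1-\beta}(Kf)^\beta\qquad(f\ge0,\ 0<\beta<1).\tag{8}$$
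In particular, $Kf\le f$ implies $K\sqrt f\le\sqrt\rho\sqrt f$. Set $q_0=2/(1-\sqrt\rho)$.

**Lemma 5.** *Let $h\in\mathcal H$ and let $p$ be a potential. Put $g=h+p$ and $D_i=(|x_i-h_i|-p_i)_+$. Let $\pi$ be stationary for dynamics with $\ell^-\le h+p$ and $\ell^+\ge h-p$. If $q\ge q_0$ and $\sup_i\|D_i\|_q/\sqrt{1+g_i}<\infty$ under $\pi$, then*
$$\|D_i\|_q\le4q_0\sqrt{q(q+g_i)}\quad\text{for all }i.$$

**Proof.** Let $Z=D+1$. Fix $i$, and put $\psi(k)=(|k-h_i|-p_i)_+^q$. We apply rate conservation to $f=I_i\psi(x_i)$. The moment hypothesis and Hölder's inequality supply the required integrability.

Only arrivals increase $I_i$, so changes of this factor contribute at most $\rho Z_i^q$ to $\mathcal Lf$. The function $\psi$ is nondecreasing on $[h_i-p_i,\infty)$ and nonincreasing on $(-\infty,h_i+p_i]$. So no suppressed jump would have decreased $\psi$.

Use $\lambda I_i=(Kx)_i$ and $R_iI_i=x_i$, and drop the index $i$. Taylor's formula gives
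$$\begin{aligned}\mathcal Lf&\le Z^q+Kx\,[\psi(x+1)-\psi(x)]+x\,[\psi(x-1)-\psi(x)]\\&\le Z^q+\psi'(x)(Kx-x)+\tfrac12q^2Z^{q-2}(Kx+x).\end{aligned}$$
Since $Kh=h$ and $Kp\le p$,
$$\psi'(x)(Kx-x)\le qD^{q-1}(KD-D),\qquad Kx+x\le2g+KZ+Z.$$
Also $D^q\ge Z^q-qZ^{q-1}$. Therefore $\mathbb E\mathcal Lf=0$ implies
$$(1-\tfrac1q)\mathbb EZ^q\le\mathbb E[Z^{q-1}(KZ+q)]+\tfrac q2\mathbb E[Z^{q-2}(2g+KZ+Z)].$$
With $v_i=\|Z_i\|_q$, the Hölder and Minkowski inequalities give
$$(1-\tfrac1q)v_i\le(Kv)_i+\frac{3q}2+\frac{qg_i}{v_i}+\frac{q(Kv)_i}{2v_i}.\tag{9}$$

Let $s_i=\sqrt{q(q+g_i)}$. Then $s_i\ge q$, $Ks\le\sqrt\rho\,s$, and $M=\sup_iv_i/s_i$ is finite. We may assume $M>2$.

At any site with $v_i\ge Ms_i/2$, the last three terms of (9) total at most $4s_i$. Taking the supremum over these sites gives $(1-1/q)M\le\sqrt\rho M+4$. Hence $M\le4q_0$. ∎

**Proposition 6.** *For $y\in\Omega_h$ there are laws $\nu_y^-\le\delta_y\le\nu_y^+$ such that*
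$$\nu_y^-P_t\uparrow\underline\mu^y,\qquad\nu_y^+P_t\downarrow\overline\mu^y.$$
*Both limits are stationary, satisfy (2), and are carried by $\Omega_h$. The map $y\mapsto\overline\mu^y$ is increasing and commutes with translations.*

**Proof.** *Construction.* Choose a potential $p=Gf\ge|y-h|$. Consider the two pairs of constraints
$$(\ell^-,\ell^+)=(y,\ y+n\mathbf 1_{B_n})\quad\text{and}\quad(\ell^-,\ell^+)=(y\mathbf 1_{B_n^c},\ y).$$
Each defines a finite irreducible chain. Call their stationary laws $\pi_n^+$ and $\pi_n^-$. Lemma 5 applies to both, because $D$ vanishes outside $B_n$.

By monotonicity, $\pi_n^+\uparrow\nu_y^+$ and $\pi_n^-\downarrow\nu_y^-$, and the limits obey the bound of Lemma 5. By continuity, they are stationary for the constraints $(y,\infty)$ and $(0,y)$ respectively.

Removing a floor lowers the process, and removing a ceiling raises it. So $\nu_y^+P_t$ decreases and $\nu_y^-P_t$ increases. Their limits are stationary by continuity, and
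$$\nu_y^-\le\underline\mu^y\le\overline\mu^y\le\nu_y^+.$$
The law $\nu_y^+$ is the supremum of the stationary laws of all finite chains with floor $y$. So it is increasing in $y$ and commutes with translations, and the same holds for $\overline\mu^y$.

*Concentration.* Work under either limit. The variable $D_i$ is the sum of a nonnegative increasing function and a nonnegative decreasing function of $x_i$. It therefore satisfies twice the bound of Lemma 5.

Let $p^{(n)}=G(f\mathbf 1_{B_n^c})$. Then $p-p^{(n)}$ is bounded, so the hypothesis of Lemma 5 also holds with $p^{(n)}$ in place of $p$. Apply the lemma and let $n\to\infty$. Since $p^{(n)}\downarrow0$, we obtain the first bound in (2).

Put $s=\sqrt{1+h}$. Then $\mathbb E\,G|x-h|\le C\,Gs<\infty$, so $x\in\Omega_h$ a.s.

*The mean.* Let $\xi=I-h/\lambda=a(x-h)$. The bound just proved gives $\|\xi_i\|_2+\|w_i\|_2\le Cs_i$. By (4),
$$w_i=b_ih_i/\lambda+b_i\xi_i.$$
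Since $|b_i|\le1$, it follows that $\|b_i\|_2\le C/s_i$. Rate conservation gives $\mathbb Eb_i=0$, so $|\mathbb Ew_i|=|\mathbb E[b_i\xi_i]|\le C$.

Thus $v=\mathbb Ex-h$ satisfies $|Kv-v|\le C$ and $|K^nv|\le C\rho^{n/2}s$. Telescoping gives $|v|\le C/(1-\rho)$. ∎

Taking $y=0$ recovers the minimal law: $\underline\mu^0=\mu_0$.

## 5. Rigidity

Let $\pi$ be stationary for dynamics that are unconstrained on a set $\Lambda$. Suppose that its mean $U=\mathbb E_\pi x$ satisfies $aU<\infty$. For $j\ne i$ define
$$J_{ij}=-a_{ij}\mathbb E[b_ix_j].$$
By (5) and rate conservation, $\mathbb E[b_ix_i]=-\lambda$ and $J_{ij}=-J_{ji}$ for $i,j\in\Lambda$. Taking expectations in (4) gives the conservation law
$$U_i-(KU)_i=\lambda+\sum_{j\ne i}J_{ij},\qquad i\in\Lambda.\tag{10}$$

**Lemma 7.** *Let $a$ have finite range $L$. Let $\pi\le\pi'$ be two such laws, possibly with different constraints outside $\Lambda$, and let $u=U'-U$. If $k+B_{3Lm}\subset\Lambda$, then*
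$$u_k\le\kappa^m\sum_{i\in k+B_{3Lm}}u_i,\qquad\kappa=\frac{2A+\rho}{2A+1}<1.$$

**Proof.** Couple $x\le x'$ and put $\delta=x'-x$. Then
$$I_i(x)\,\big(R_i(x')-R_i(x)\big)=\delta_i-R_i(x')(a\delta)_i.$$
Both terms on the right lie in $[0,(a\delta)_i]$, so their difference has absolute value at most $(a\delta)_i$. Moreover,
$$b_i(x')x_j'-b_i(x)x_j=b_i(x')\delta_j-x_j\big(R_i(x')-R_i(x)\big).$$
It follows that
$$\sum_{j\neq i}|J'_{ij}-J_{ij}|\le2(au)_i.\tag{11}$$

Take $k=0$ and write $S(r)=\sum_{i\in B_r}u_i$. Subtract the two versions of (10) and sum over $B_r\subset\Lambda$, where $r\ge2L$. Terms with both indices in $B_r$ cancel by antisymmetry. The remaining terms have $|i|>r-L$, so (11) gives
$$S(r)-\rho S(r+L)\le2A\,[S(r+L)-S(r-2L)].$$
Since $S(r)\ge S(r-2L)$, we obtain $S(r-2L)\le\kappa S(r+L)$. Iterate this inequality $m$ times. ∎

**Proposition 8.** *Suppose that $a$ has finite range, or that $h=0$. Then the laws $\underline\mu^y$ and $\overline\mu^y$, for $y\in\Omega_h$, all equal a single law $\mu_h$. Consequently $\delta_yP_t\to\mu_h$ for all $y\in\Omega_h$.*

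**Proof.** *Finite range.* Two ordered stationary laws satisfying (2) have a bounded difference of means. Lemma 7, with $m\to\infty$, shows that their means agree, so the laws agree. This gives $\underline\mu^y=\overline\mu^y$. For $y,y'\in\Omega_h$, the same argument identifies both limits with the limit from $y\vee y'\in\Omega_h$.

*General $a$ and $h=0$.* Under $\mu_0$, translation invariance gives $J_{0j}=-J_{0,-j}$. By (10), the mean of $\mu_0$ is therefore $\lambda/(1-\rho)$.

Fix $y\in\Omega_0$ and a site $k$, and let $m$ be the mean of $x_k$ under $\overline\mu^y$. Let $y^n\in\Omega_0$ be the maximum of the translates of $y$ that move $k$ into $B_n$. The means under $\overline\mu^{y^n}$ are at least $m$ on $B_n$. By (2), they are at most $C$ everywhere, uniformly in $n$. Summing (10) over $B_n$ gives
$$(1-\rho)m|B_n|\le\lambda|B_n|+2C\sum_{i\in B_n,\,j\notin B_n}a_{ij}=(\lambda+o(1))|B_n|.$$
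Hence $m\le\lambda/(1-\rho)$. Since $\mu_0\le\underline\mu^y\le\overline\mu^y$, the three laws coincide. ∎

## 6. Every stationary law has a harmonic profile

**Proposition 9.** *Assume (3). Under any stationary law, almost surely $G|w|<\infty$, the limit $h^x=\lim_nK^nx$ exists in $\mathcal H$, and $x\in\Omega_{h^x}$.*

**Proof.** If $I_i=\infty$ initially, then this persists, queue $i$ has no departures, and $X_i(t)\to\infty$. Stationarity therefore forces $I_i<\infty$ a.s. Put $z_i=1+I_i$. We assume no moments, so all test functions below are globally Lipschitz.

*Step 1: interacting sites see comparable interference.* Fix $i\ne j$ with $a_{ij}>0$, and let $v=\frac\lambda4a_{ij}x_j-x_i$. On $\{v>0\}$ we have $R_i<\lambda/4$, and so
$$\mathcal Lv=\tfrac\lambda4a_{ij}b_j-\lambda+R_i\le-\lambda/2.$$
The jumps of $v$ have size at most $1$ and total rate at most $4$.

Let $V=\min(v_+,N)$, and apply rate conservation to a function of $v$ with derivative $V^2$. Taylor's formula gives
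$$\tfrac\lambda2\mathbb EV^2\le4(\mathbb EV+1).$$
Letting $N\to\infty$ yields $\|v_+\|_2\le C$.

This estimate holds for every translate of the pair $(i,j)$. Summing over the translates with weights $a$, and exchanging the names $i$ and $j$, we find
$$z_i\le M_{ij}(z_j+\zeta_{ij}),\qquad M_{ij}=\frac4{\lambda a_{ij}}\ge1,\qquad\zeta_{ij}\ge0,\quad\|\zeta_{ij}\|_2\le C.\tag{12}$$
For $i=j$ this holds with $\zeta_{ii}=0$.

*Step 2: a sublinear bound on the defect.* By (3) and dominated convergence, we can fix $\gamma\in(0,1/2]$ such that
$$r_0:=\sum_{j:a_{ij}>0}\lambda a_{ij}M_{ij}^\gamma<1.$$
Put $q=2/\gamma\ge4$. For $N\ge1$, let $\chi(z)=(zN/(z+N))^\gamma$. This function is increasing and subadditive. Uniformly in $N$,
$$\chi\le\min(z,N)^\gamma,\quad 0\le z\chi'\le\gamma\chi,\quad z^2|\chi''|\le C\chi,\quad\chi(Mz)\le M^\gamma\chi(z)\ \ (M\ge1).$$

The pair $(w_i,z_i)$ always lies in the convex set $\{(w,z):z\ge1,\ w\le\lambda z\}$. On this set define
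$$\tau=\frac{w_+\chi(z)}z,\qquad\Psi=z\tau^q.$$
Then $\tau\le\lambda\chi\le N^\gamma$, and $\tau$ is $1$-Lipschitz in each variable. Also
$$\Psi_w=q\tau^{q-1}\chi,\qquad\Psi_z=\tau^q\Big(1-q+\frac{qz\chi'}\chi\Big)\in[-q\tau^q,0].$$
Since $\tau\le\lambda\chi$, these formulas imply
$$0\le\lambda\Psi_w+\Psi_z\le\lambda\Psi_w.\tag{13}$$
All second derivatives of $\Psi$ are bounded in absolute value by $C\tau^{q-2}\chi^2/z\le C\tau^{q-2}$.

Write $\tau_i=\tau(w_i,z_i)$. We have $\mathcal Lz_i=(ab)_i$ and $\mathcal Lw_i=\lambda(ab)_i-b_i$. By (13), the first-order part of $\mathcal L\Psi(w_i,z_i)$ satisfies
$$(\lambda\Psi_w+\Psi_z)(ab)_i-\Psi_wb_i\le q\tau_i^{q-1}\big(\chi(z_i)(Kb_+)_i-\tau_i\big).$$
Here we also used that $\chi(z_i)b_i\ge\tau_i$ when $w_i>0$, which follows from (4).

A jump at $j$ moves $(w_i,z_i)$ by $O(a_{ij})$. So the Taylor remainders contribute at most $C(1+\tau_i)^{q-2}$. Rate conservation now gives
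$$\mathbb E\tau_i^q\le\sum_j\lambda a_{ij}\,\mathbb E\big[\tau_i^{q-1}\chi(z_i)(b_j)_+\big]+C\,\mathbb E(1+\tau_i)^{q-2}.$$
We have $\chi(z_j)(b_j)_+\le\tau_j+1$. Together with (12), this gives
$$\chi(z_i)(b_j)_+\le M_{ij}^\gamma(\tau_j+1+\zeta_{ij}^\gamma).$$
Since $\gamma q=2$, we have $\|\zeta_{ij}^\gamma\|_q\le C$. By Hölder's inequality, the finite number $m=\sup_i\|\tau_i\|_q$ therefore satisfies
$$m^q\le r_0m^{q-1}(m+C)+C(1+m)^{q-2}.$$
Since $r_0<1$, this bounds $m$ independently of $N$.

Let $N\to\infty$. The variables $T_i=((w_i)_+z_i^{\gamma-1})^q$ then satisfy $\sup_i\mathbb ET_i<\infty$. In particular, $GT<\infty$ a.s. With $\beta=1-\gamma/2$, we have
$$w_+\le z^\beta+T.\tag{14}$$
Indeed, if $w_i>z_i^\beta$, then $T_i>z_i\ge w_i$.

*Step 3: Riesz decomposition.* Fix a configuration with $GT<\infty$. Choose $\varepsilon\in(0,1)$ so that $r=\rho^{1-\beta}(1-\varepsilon)^{-\beta}<1$.

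Since $z^\beta\le\varepsilon Kx+C$, inequality (14) gives $(1-\varepsilon)Kx\le x+T'$, where $T'=T+C\ge1$. Hence, using (8),
$$(Kx)^\beta\le(1-\varepsilon)^{-\beta}(x^\beta+T'),\qquad K(x^\beta)\le r(x^\beta+T').$$
Iterating the second inequality gives
$$K^n(x^\beta)\le r^nx^\beta+\sum_{k<n}r^{n-k}K^kT'.$$
So $G(x^\beta)<\infty$. The first inequality and (14) then give $Gw_+<\infty$.

From $Kx+w_-=x+w_+$ we obtain, by induction,
$$K^nx+\sum_{k<n}K^kw_-=x+\sum_{k<n}K^kw_+.$$
Thus $Gw_-<\infty$ as well, and $K^nx\to h^x:=x+Gw\ge0$. Finally, $Kh^x=Kx+Gw-w=h^x$ and $|x-h^x|\le G|w|$. ∎

**Proof of Theorem 2.** Parts (a) and (b) follow from Propositions 6 and 8. The map $h\mapsto\mu_h=\lim_t\delta_{\lfloor h\rfloor}P_t$ is measurable. If $\mu$ is stationary, Proposition 9 and dominated convergence give
$$\mu=\lim_{t\to\infty}\int\delta_xP_t\,\mu(dx)=\int\mu_{h^x}\,\mu(dx).$$
By (b), the mixing measure in any representation of $\mu$ must be the law of $\lim_nK^nx$. It is therefore unique. Uniqueness of the representation identifies the extremal laws as the $\mu_h$. ∎

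**Proof of Theorem 3.** By Propositions 8 and 9, a stationary law with $h^x=0$ a.s. equals $\mu_0$.

(a) If $\mu$ is translation invariant, then so is the law of $h^x$. Let $e_1,\dots,e_d$ be the coordinate vectors. The variables
$$\sum_{k=1}^d\big(h^x_{ne_k}+h^x_{-ne_k}\big),\qquad n\ge1,$$
are then tight. By (1), they equal $\int_\Theta\sum_k2\cosh(n\theta_k)\,\sigma(d\theta)$, where $\sigma$ represents $h^x$. Since $0\notin\Theta$, they tend to infinity on $\{h^x\ne0\}$. Hence $h^x=0$ a.s.

(b) If $\Theta=\emptyset$, then $\mathcal H=\{0\}$, so every stationary law is $\mu_0$. If $\theta\in\Theta$, apply Proposition 6 with $h_i=e^{\theta\cdot i}$. This gives a stationary law with unbounded means, which differs from $\mu_0$. ∎

## 7. Exponential mixing

**Proof of Theorem 4(a).** We may assume $n>L$. Let $m=\lfloor(n-L-1)/(6L)\rfloor$, and let $\Lambda$ be the union of $F+B_{3Lm}$ and $F'+B_{3Lm}$.

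Run the dynamics from the empty state, with ceiling $0$ outside $\Lambda$. Its law increases to a law $\pi\le\mu_0$ that is stationary for these constraints. The two parts of $\Lambda$ are more than $L$ apart, so they are independent under $\pi$.

Couple $x\sim\pi$ and $x'\sim\mu_0$ with $x\le x'$. For $k\in F\cup F'$, Lemma 7 gives
$$\mathbb P(x_k\ne x_k')\le\frac\lambda{1-\rho}(6Lm+1)^d\kappa^m.$$
A union bound proves the total variation estimate. The covariance estimate follows from it by Cauchy–Schwarz and the fourth moment bound in (2). ∎

**Proof of Theorem 4(b).** Choose an integer $N\ge\max(1,\sup_i y_i)$. Start $X$ from $0$. Start $Y$ from the law $\nu^+$ of Proposition 6 for the constant configuration $N$, taking $h=0$ and $p\equiv N$.

The pair $(X,Y)$ is translation invariant. Since $\nu^+P_t\le\nu^+$, we have
$$\|Y_0(t)\|_q\le C(q+N)\qquad(t\ge0,\ q\ge1).\tag{15}$$
Both $\delta_yP_t$ and $\mu_0$ lie between the laws of $X(t)$ and $Y(t)$. So it suffices to bound $\mathbb P(X_0(t)\ne Y_0(t))$.

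*Step 1: a stretched exponential bound.* Put
$$u_N(t)=\mathbb E[Y_0-X_0],\qquad Q=1+I_0(X)+I_0(Y),\qquad\Phi(t)=\mathbb E[(Y_0-X_0)Q].$$
By symmetry of $a$, the quantity $\Phi$ is the difference of the two expectations differentiated in (6). Thus $\Phi'=-2(1-\rho)u_N$.

By (15), for every $r>0$,
$$\Phi\le ru_N+\mathbb E[Q^2;Q>r]\le ru_N+CN^2e^{-cr/N}.$$
Hence $\Phi(t)\le CN^2(e^{-2(1-\rho)t/r}+e^{-cr/N})$. Taking $r=\sqrt{tN}$ gives
$$u_N(t)\le CN^2e^{-c\sqrt{t/N}}.\tag{16}$$

*Step 2: a local Lyapunov function.* Let $\phi(k)=ke^{\alpha k}$. By (15), we can fix $\alpha>0$, independent of $N$, such that $\rho e^\alpha<1$ and $\sup_t\mathbb E\phi(Y_0(t))<\infty$. For large $T$, put
$$\omega_i=e^{-|i|/T},\qquad S_k(x)=\sum_i\omega_{i-k}(1+\phi(x_i)).$$

We have $x_je^{\alpha x_i}+x_ie^{\alpha x_j}\le\phi(x_i)+\phi(x_j)$. Also, $\omega_i\le e^{L/T}\min(\omega_i,\omega_j)$ whenever $a_{ij}>0$. Combining these facts with (7) gives
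$$\sum_i\omega_iR_i\phi(x_i)\ge\frac{2-e^{L/T}}A\sum_i\omega_i\phi(x_i).$$
Moreover,
$$\mathcal L\phi(x_i)\le(1-e^{-\alpha})(\lambda e^\alpha-R_i)\phi(x_i)+\lambda e^{\alpha}e^{\alpha x_i}.$$
Since $e^{\alpha k}=o(\phi(k))$, we obtain $\mathcal LS_0\le-cS_0+CT^d$ for all large $T$. Writing $\mathcal F_t$ for the history up to time $t$, Dynkin's formula gives
$$\mathbb E[S_0(Y(t+T))\mid\mathcal F_t]\le e^{-cT}S_0(Y(t))+CT^d.\tag{17}$$

*Step 3: contraction.* Let $\mathcal C$ be the set of sites reached from $(0,t+T)$ by going backwards in time to $t$, where a jump of length at most $L$ is allowed at each departure mark. The value at $(0,t+T)$ depends on the state at time $t$ only through the sites in $\mathcal C$.

The set $\mathcal C$ is independent of $\mathcal F_t$. Counting paths gives
$$\mathbb P(j\in\mathcal C)\le\sum_{n\ge|j|/L}\frac{((2L+1)^dT)^n}{n!}\le e^{CT-|j|}.\tag{18}$$

Let $E$ be the event that the process restarted empty at time $t$ differs from $Y$ at $(0,t+T)$. Write $S=S_0(Y(t))\ge1$. We claim that
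$$\mathbb P(E\mid\mathcal F_t)^{1/4}\,(e^{-cT}S+CT^d)^{1/2}\le CT^{-2d}S^{1/2}.\tag{19}$$
This is immediate if $S\ge T^{5d}$. Otherwise $Y_i(t)\le N_T:=\lceil C\log T\rceil$ for all $|i|\le T\log T$. In that case, monotonicity gives
$$\mathbb P(E\mid\mathcal F_t)\le\mathbb P(\mathcal C\not\subset B_{T\log T})+u_{N_T}(T).$$
By (16) and (18), the right side decays faster than any power of $T$. This proves (19).

Define
$$W(t)=\mathbb E\big[\mathbf 1_{X_0(t)\ne Y_0(t)}\,S_0(Y(t))^{1/2}\big].$$
A disagreement at $(0,t+T)$ requires both the event $E$ and a disagreement at $(j,t)$ for some $j\in\mathcal C$. Apply the conditional Hölder inequality with exponents $4,4,2$, followed by (17) and (19). Using $S_0\le e^{|j|/T}S_j$, translation invariance and (18), we get
$$W(t+T)\le CT^{-2d}\,W(t)\sum_j\mathbb P(j\in\mathcal C)^{1/4}e^{|j|/(2T)}\le CT^{-d}\,W(t).$$

Fix $T$, independent of $N$, so large that $CT^{-d}\le1/2$. The function $W$ is bounded on $[0,T]$. Therefore
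$$\mathbb P(X_0(t)\ne Y_0(t))\le W(t)\le C_N2^{-t/T}.\qquad∎$$

## References

[1] M. Aizenman and R. Holley, Rapid convergence to equilibrium of stochastic Ising models in the Dobrushin Shlosman regime. In *Percolation Theory and Ergodic Theory of Infinite Particle Systems*, Springer, 1987.

[2] S. Banerjee and A. Sankararaman, Ergodicity and steady state analysis for interference queueing networks. arXiv:2005.13051.

[3] J. Deny, Sur l'équation de convolution $\mu=\mu\star\sigma$. *Séminaire Brelot–Choquet–Deny, Théorie du potentiel* 4 (1959–60), exp. 5, 1–11. See also G. Choquet and J. Deny, *C. R. Acad. Sci. Paris* 250 (1960), 799–801.

[4] T. M. Liggett, *Interacting Particle Systems*. Springer, 1985.

[5] P. Popineau and S. Shneer, An instability condition for queueing systems with state-dependent departure rates. arXiv:2304.08853.

[6] A. Sankararaman, F. Baccelli and S. Foss, Interference queueing networks on grids. *Ann. Appl. Probab.* 29 (2019), 2929–2987.

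[7] S. Shneer and A. Stolyar, Stability and moment bounds under utility-maximising service allocations: finite and infinite networks. arXiv:1812.01435.
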